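\documentclass[reprint,amsmath,amssymb,pra]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\Ko}{K_{\rm out}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eop}{\hfill$\square$}

\begin{document}

\title{The vortex core of the unitary Fermi gas stays filled in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the density at the core of a vortex line in the unitary Fermi gas is at least a fixed fraction of the mean density, however large the system. The proof treats the zero-range Hamiltonian without a mean-field or fixed-node approximation. It applies to every ground state of the gas in a large rotating cylinder with bounded wall speed, and to every point away from the walls. We also bound all moments of the local particle number, and show that the lowest state with any given particle numbers and angular momentum has a strictly positive density. The fraction is universal, but we do not compute it.
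\end{abstract}

\maketitle

\section{Introduction}

A Feshbach resonance carries a two-component Fermi gas continuously from a Bardeen-Cooper-Schrieffer (BCS) superfluid to a condensate of dimers. Between the two lies the unitary gas, whose interaction has zero range and infinite scattering length. It has no small parameter, and it also serves as a model of dilute neutron matter.

When stirred, the gas forms vortex lines \cite{zwi}. The pair field vanishes on such a line, but the density need not. Bulgac and Yu obtained a core density of about $0.3$ of the bulk value from a density functional \cite{bul}, and Bogoliubov-de Gennes theory also gives a partly filled core \cite{sen,sim}. Madeira, Vitiello, Gandolfi, and Schmidt studied up to 58 fermions in a cylinder by fixed-node diffusion Monte Carlo \cite{mad16}. They found only a slight dip on the axis, and attributed the filling to the finite size of the pairs. A later simulation with 84 particles gave depletions of 28\% to 47\% on the BCS side \cite{mad19}. Each of these results depends on a functional, a mean field, or a trial function for a small system.

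Much less is known about the exact Hamiltonian. Its stability for all particle numbers was established only recently, by Goto \cite{goto}. Pointwise lower bounds on fermionic densities are difficult because the wave function has no fixed sign. The closest result we know concerns the spherically averaged density of an atom \cite{fou08}. We know of no earlier proof that the vortex core of the unitary gas is filled.

Here we prove that every ground state in a large rotating cylinder of volume $V$ satisfies
\begin{equation}
n(x)\geq c_*\,N/V
\label{main}
\end{equation}
at all points $x$ outside a microscopic layer at the walls. The constant $c_*>0$ does not depend on the particle number $N$, the container, or the number and shape of the vortex lines. The wall speed may be as large as a fixed fraction of the Fermi velocity. We also prove strict positivity for every finite system at fixed angular momentum, including one unit per pair as in Ref.~\cite{mad16}.

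The proof has three steps. An atom at $x$ can pair with an atom in any direction, and we show that an empty point therefore forces the short-range pair amplitude to vanish everywhere. A ground state with no such amplitude must be a free Fermi sea. But the Fermi sea violates the boundary condition of the unitary gas. The main work is to make each step uniform in $N$.

Section~\ref{met} defines the model and derives the estimates we need. Section~\ref{res} contains the results on the density and on the onset of rotation. We discuss their scope in Sec.~\ref{con}.

\section{Methods}
\label{met}

We set $\hbar=2M=1$. The container $\Lambda$ is a cylinder of radius $\cR$ and height $\cL$, with a hard side wall and periodic or hard ends. The distance from its axis is $\rho$. We write $B_R$ for the ball of radius $R$ about the origin and $\cN(D)$ for the number of particles in $D$. Constants $c,C>0$ may change from line to line.

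\subsection{Zero-range Hamiltonian}

Let $x_i$ and $y_j$ be the spin-up and spin-down positions, and $r_{ij}=|x_i-y_j|$. We start from functions $\Phi=\phi+\sum g_{ij}/r_{ij}$, antisymmetric in each species, with $\phi$ and $g_{ij}$ smooth and compactly supported in $\Lambda^N$, and $g_{ij}$ supported at small $r_{ij}$. Averaged over the direction of $x_i-y_j$,
\[
\Phi=\frac{\xi_{ij}[\Phi]}{8\pi r_{ij}}+\Phi^{\rm reg}_{ij}+o(1).
\]
The energy form at unitarity is
\begin{equation}
q(\Xi,\Phi)=\int\Xi^*(-\nabla^2\Phi)-\sum_{ij}\int\xi_{ij}[\Xi]^*\,\Phi_{ij}^{\rm reg},
\label{form}
\end{equation}
where the first integral is over $r_{ij}>\epsilon$ with $\epsilon\to0$. We write $q[\Phi]=q(\Phi,\Phi)$. Stationarity imposes the Bethe-Peierls condition $\Phi^{\rm reg}_{ij}=0$.

In $\mathbb{R}^3$, let $G_\lambda\xi=(-\nabla^2+\lambda)^{-1}\sum\xi_{ij}\delta(x_i-y_j)$, and let $-T_\lambda\xi$ be its regular part. Writing $\Phi=\phi_\lambda+G_\lambda\xi$ turns Eq.~(\ref{form}) into the standard Skornyakov--Ter-Martirosyan form
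\begin{equation}
q[\Phi]=\|\nabla\phi_\lambda\|^2+\lambda\|\phi_\lambda\|^2-\lambda\|\Phi\|^2+\av{\xi,T_\lambda\xi}.
\label{stm}
\end{equation}
Theorem 1.1 of Ref.~\cite{goto} implies, for all $\alpha\geq0$,
\begin{equation}
q[\Phi]\geq\frac{\alpha}{8\pi}\|\xi\|^2-\alpha^2N\|\Phi\|^2.
\label{stab}
\end{equation}
Here $\|\xi\|^2=\sum\|\xi_{ij}\|^2$ is proportional to Tan's contact \cite{tan}. It equals $\int\|d(x)\Phi\|^2dx$, with
\[
d(x)=8\pi\lim_{r\to0}r\,\psi_\dn(x-\mathbf r/2)\psi_\up(x+\mathbf r/2).
\]

We use three elementary properties of $q$. First, if $F$ is real, smooth, and symmetric in each species, integration by parts gives the localization formula \cite{cfks}
\begin{equation}
q[F\Phi]={\rm Re}\,q(F^2\Phi,\Phi)+\|\Phi\nabla F\|^2.
\label{ims}
\end{equation}
Let $\Sigma$ be the set, of codimension six, where two or more $r_{ij}$ vanish. If $F$ cuts off to a $\delta$-neighborhood of $\Sigma$, both terms on the right tend to zero, the second as $\delta^2$. Functions vanishing near $\Sigma$ are therefore dense in the form norm.

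Second, if $\Phi$ is supported near a collision of just one pair, with separation $\mathbf r$, then
\begin{equation}
q[\Phi]=\int r^{-2}|\nabla(r\Phi)|^2.
\label{local}
\end{equation}
This extends Eq.~(\ref{ims}) to bounded Lipschitz $F$. It also shows that functions with $r\Phi$ independent of $\mathbf r$ at small $r$ are dense. On them $q$ is the form of the symmetric operator $-\nabla^2$, so $q$ is closable. Its closure defines the Hamiltonian $H$. The form domain contains the Sobolev space $H^1_0$, on which $q$ is the kinetic energy.

Third, if two groups of particles lie in regions a positive distance apart, $q$ is the sum of their two forms. Products of their wave functions belong to the closed domain. Indeed, in the two pair distances a double collision is a point in a plane, which a logarithmic cutoff removes at vanishing cost.

A periodic cylinder can be cut along a plane $z=t$, with the multipliers of Sec.~\ref{cut}, and unrolled. At fixed $N$ this adds a bounded term to $q$, so these constructions carry over.

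An \emph{equilibrium state} $\Psi$ is a normalized state with definite $N_\up,N_\dn$ that minimizes $H-\Omega L_z-\mu N$ over all particle numbers. Lemma~\ref{mom} below shows that $L_z$ is infinitesimally form bounded. If $E$ is the minimum, then $K=H-\Omega L_z-\mu N-E\geq0$ and $K\Psi=0$. Equation~(\ref{ims}) also holds for $K$, and gives
\begin{equation}
K[F\Psi]=\av{|\nabla F|^2}.
\label{gs}
\end{equation}
Away from collisions $\Psi$ is real analytic. Hence $n_\up(x)=N_\up\int|\Psi(x,\dots)|^2$ is defined at every $x$, as are $n_\dn$ and $n=n_\up+n_\dn$.

To study a point $x_0$, move the origin there and apply a Galilean boost with velocity $\Omega\hat z\times x_0$. Then $K$ keeps its form, with $L_z$ taken about the new origin and $\mu$ replaced by
\begin{equation}
\kappa^2=\mu+\Omega^2\rho_0^2/4.
\end{equation}
If $\kappa^2>0$, we rescale to $\kappa=1$ and call the system \emph{centered} at $x_0$.

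\subsection{Momentum distribution and exclusion}

For a grid of cubes $Q$ of side $\ell$, put $\mathcal B_\ell=\sum_Q(\cN(Q)-2)_+$.

\begin{lemma}
\label{mom}
In a normalized state of $k$ particles in $\mathbb R^3$ with energy $q$, the mean number of particles with $|p|>p_0$ is at most $6\sqrt{kq}/p_0$. Moreover,
\begin{align}
\Big\langle\sum_j|p_j|^{4/5}\Big\rangle&\leq Ck^{3/5}q^{2/5},\label{frac}\\
q&\geq c\av{\mathcal B_\ell}^2/(k\ell^2).\label{crowd}
\end{align}
If all particles lie in $B_R$, then
\begin{equation}
\av{L_z^2}\leq CR^2k^{3/2}q,
\label{ang}
\end{equation}
and $q\geq ck^{5/3}/R^2$ for $k\geq4$.
\end{lemma}

\emph{Proof.} For $0<\beta\leq p_0$, let
\[
v(p)=\beta^2-\tfrac13\beta p_0\,\theta(|p|-p_0),\qquad\mathcal V=\sum_jv(p_j).
\]
We show that $q+\av{\mathcal V}\geq0$. The first claim then follows with $\beta^2=q/k$, and it is trivial when this $\beta$ exceeds $p_0$. Note that
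\begin{equation}
\int d^3p\Big[\frac1{p^2}-\frac1{p^2+v}\Big]\geq2\pi^2\beta-2\pi\beta>0.
\label{pos}
\end{equation}

We follow Goto's argument \cite{goto} with a modified dispersion. On a finite periodic lattice of spacing $\epsilon$, let $E_\epsilon(p)\geq4p^2/\pi^2$ be the lattice kinetic energy. Then $e=E_\epsilon+v$ is positive and even. Put $g=e^{-1}$, and consider the Hubbard model with dispersion $e$ and attraction $2/g_{xx}$.

With $m$ particles of each spin, a state is a matrix, and some ground state is positive semidefinite \cite{lieb}. The positive definite matrix $\Gamma_m=\wedge^mg$ obeys
\begin{gather*}
\Big\{\sum_je(p_j),\Gamma_m\Big\}=2\sum_xa_x^\dagger\Gamma_{m-1}a_x,\\
a_x\Gamma_ma_x^\dagger\leq g_{xx}\Gamma_{m-1}.
\end{gather*}
The Hamiltonian therefore maps $\Gamma_m$ to a positive semidefinite matrix. Its trace against the ground state shows that the energy is nonnegative. For unequal numbers, the ground-state energy is at least the mean of the two balanced ones (Proposition 2.2 of Ref.~\cite{goto}).

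In infinite volume, the Birman-Schwinger form of this inequality is
\[
\Big\langle\xi,\Big[\sum_je(p_j)\Big]^{-1}\xi\Big\rangle\leq\|\xi\|^2\int\frac{d^3p}{(2\pi)^3\,2e},
\]
with the integral over the Brillouin zone. Proposition 3.1 of Ref.~\cite{goto} states that, if $\xi$ has a smooth compactly supported Fourier transform, then
\[
\|\xi\|^2\!\int\!\frac{d^3p}{(2\pi)^3\,2E_\epsilon}-\Big\langle\xi,\Big[\sum_jE_\epsilon(p_j)+\lambda\Big]^{-1}\xi\Big\rangle
\]
tends to $\av{\xi,T_\lambda\xi}$ as $\epsilon\to0$. The operator $W=\mathcal V-\lambda$ is bounded, and the lattice version of $w=G_\lambda\xi$ converges in $L^2$ in momentum space. The resolvent identity and Eq.~(\ref{pos}) thus give
\[
\av{\xi,T_\lambda\xi}+\av{w,[W-W(-\nabla^2+\mathcal V)^{-1}W]w}\geq0.
\]
This extends by continuity to $\xi\in H^{1/2}$. By Eq.~(\ref{stm}), the left side is the minimum of $q+\av{\mathcal V}$ over $\phi_\lambda$. This proves the first claim.

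Integration over $p_0$ gives Eq.~(\ref{frac}), and also
\[
\Big\langle\sum_j\min(1,\ell^2p_j^2)\Big\rangle\leq12\ell\sqrt{kq}.
\]
Let $\pi_Q$ project onto the constant function on $Q$. For a one-particle function $f$,
\begin{align*}
\sum_Q\av{f,(1_Q-\pi_Q)f}&=\frac1{2\ell^3}\sum_Q\iint_{Q^2}|f(x)-f(y)|^2\\
&\leq C\av{f,\min(1,\ell^2p^2)f}.
\end{align*}
The constant mode holds at most two fermions, as in the local exclusion argument of Ref.~\cite{dl}. This gives Eq.~(\ref{crowd}). Covering $B_R$ by at most $k/4$ cubes gives the $k^{5/3}$ bound.

Finally, the one-particle angular momentum satisfies $1_{B_R}l_z^2\leq R^2p^2$, and the power $2/5$ is operator monotone. In the sector $L_z=m$, therefore,
\[
|m|^{4/5}\leq\sum_j\av{|l_{z,j}|^{4/5}}\leq R^{4/5}\sum_j\av{|p_j|^{4/5}}.
\]
Since $q$ is diagonal in $m$, Eq.~(\ref{ang}) follows. \eop

\subsection{Cutting between the particles}
\label{cut}

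Given a center $z$ and $t\in[\ell,2\ell]$, let $s_t$ be the distance from $t$ to the set formed by $\ell$, $2\ell$, and the distances of all particles from $z$. Put $F_t\propto(s_t-\eta)_+$, normalized by $\int F_t^2dt=1$, with $\eta>0$ small depending on $N$. This function vanishes when a particle is near the sphere of radius $t$. It depends only on the particles in the shell between radii $\ell$ and $2\ell$.

If that shell holds $m$ particles, then $\int s_t^2dt\geq\ell^3/[12(m+1)^2]$, while $|\nabla s_t|\leq1$. Hence
\begin{equation}
\int|\nabla F_t|^2dt\leq Cm^2/\ell^2.
\label{gap}
\end{equation}
For several centers $z_i$ we take the product, again called $F_t$, with $t=(t_i)$. The costs add, because $\int F_t\nabla F_t\,dt=0$ for each factor.

Let the system be centered, with $|\Omega|\leq1$. Let $D_t\subset B_R$ have its boundary in the union of these spheres. Let $G$ be a symmetric Lipschitz function on whose support $D_t$ holds at most $k$ particles. On $F_tG\Psi$, the form $K$ is the sum of $q-\Omega L_z-N$ inside $D_t$ and of $K\geq0$ for the remaining particles. Equations~(\ref{gs}), (\ref{ang}), and (\ref{gap}) bound the inside energy:
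\begin{multline}
\int q_{D_t}[F_tG\Psi]\,dt\\
\leq C_R\Big\langle|\nabla G|^2+G^2\Big(k^{3/2}+\ell^{-2}\sum_im_i^2\Big)\Big\rangle.
\label{basic}
\end{multline}

A single sphere can cost $k^2$, which exceeds the Pauli energy $k^{5/3}$. The next proof uses many small spheres to overcome this.

\begin{lemma}
\label{num}
In a centered equilibrium state with $|\Omega|\leq1$, we have $\av{\cN(B_R)^j}\leq C_{R,j}$ for all $j\geq1$ and $1\leq R<\cL/2-2$. The ball may cross the walls.
\end{lemma}

\emph{Proof.} Take $k$ large and $R'\in[R,R+1]$, and set
\[
\delta=k^{-1/60},\qquad\ell=k^{-3/5},\qquad\vartheta=k^{-17/30}.
\]
We first bound the probability of the event
\[
\mathcal E=\{\cN(B_{R'})\geq k,\ \cN(B_{R'+\delta})\leq2k\}.
\]
Call a grid cube of side $\ell$ heavy if it holds at least 108 particles. Let $b(s)$ count the particles in heavy cubes contained in $B_s$, and put
\[
Z(s)=k^{-1/6}\cN(B_s)+k^{1/10}b(s).
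\]
On $\mathcal E$, this function is nondecreasing on $[R',R'+\delta]$, with values between $k^{5/6}$ and $4k^{11/10}$.

That range contains at least $ck^{35/60}$ disjoint intervals $[s-10\ell,s+10\ell]$. The increments of $\ln Z$ over them add up to at most $\ln k$. So at least half have an increment $\Delta Z\leq\vartheta Z(s-10\ell)$. Averaging over the intervals gives
\[
\Pr(\mathcal E)\leq C\ln k\,\max_{s,\zeta}\Pr(\mathcal E_{s,\zeta}).
\]
Here $\zeta=2^ik^{5/6}$, with $i\geq0$, takes $O(\ln k)$ values. The event $\mathcal E_{s,\zeta}$ is the part of $\mathcal E$ on which $Z(s-10\ell)\geq\zeta$ and $\Delta Z\leq2\vartheta\zeta$.

Fix $s$, $\zeta$, and an integer $\nu\geq1$. Using the distance in configuration space, put
\[
G=\big(1-{\rm dist}(\,\cdot\,,\mathcal E_{s,\zeta})/\ell\big)_+^\nu.
\]
A configuration with $G\neq0$ comes from one in $\mathcal E_{s,\zeta}$ by moving each particle less than $\ell$. Cover the sphere $|x|=s$ by balls of radius $\ell$, with centers $z_i$ on it at mutual distances at least $\ell/2$. Let $D_t$ be the union of $B_s$ and the balls of radius $t_i$ about $z_i$. Where $G\neq0$, it holds between $k$ and $2k$ particles.

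The inside energy is at least $c_R\zeta^2$. For $\zeta<4k^{5/6}$ this is the $k^{5/3}$ bound. Otherwise $b(s-10\ell)\geq k^{-1/10}\zeta/2$. The particles of a heavy cube move into at most 27 cubes, so inside $D_t$ we have $\mathcal B_\ell\geq k^{-1/10}\zeta/4$. Equation~(\ref{crowd}) then gives the bound, since $k\ell^2=k^{-1/5}$.

For the cost of the cut, we treat light and heavy cubes separately:
\begin{align*}
\ell^{-2}\sum_im_i^2&\leq Ck^{6/5}\big[\Delta\cN+(\Delta b)^2\big]\\
&\leq C\big[k^{4/5}\zeta+k^{-2/15}\zeta^2\big]\leq Ck^{-1/30}\zeta^2.
\end{align*}
Also $k^{3/2}\leq k^{-1/6}\zeta^2$. For large $k$, Eq.~(\ref{basic}) and H\"older's inequality give
\[
\zeta^2\av{G^2}\leq C\av{|\nabla G|^2}\leq C\ell^{-2}\av{G^2}^{1-1/\nu}.
\]
Thus $\Pr(\mathcal E_{s,\zeta})\leq\av{G^2}\leq C_{R,\nu}k^{-7\nu/15}$. Since $\nu$ is arbitrary, $\Pr(\mathcal E)$ decays faster than any power of $k$.

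Now let $k_i=2^ik$, $R_0'=R$, and $R'_{i+1}=R'_i+k_i^{-1/60}$. For large $k$ these radii stay below $R+1$. If $\cN(B_R)\geq k$, there is a last $i$ with $\cN(B_{R'_i})\geq k_i$, because $N$ is finite. The event $\mathcal E$ occurs for that $i$. Summing over $i$ proves the lemma. \eop

\subsection{Analyticity independent of the particle number}

Consider a centered equilibrium state with $|\Omega|\leq1$. Fix a ball $B\subset\Lambda$ about the origin, and numbers $k_\up,k_\dn\geq1$ with sum $k$. For $X\in B^k$, define the vector
\[
u(X)=\Pi_B\,\psi_\dn(y_{k_\dn})\cdots\psi_\up(x_1)\Psi,
\]
where $\Pi_B$ projects onto states with no particle in $B$. Then $\int_{B^k}\|u\|^2\leq k_\up!\,k_\dn!$. Call $X$ \emph{simple} if its points are distinct, except that $x_1=y_1$ is allowed. Write $\mathbf r=x_1-y_1$, $\mathbf s=x_1+y_1$, and $Y$ for the other positions.

We call a function \emph{uniformly analytic} near a point if it has a bounded holomorphic extension there, with radius and bound independent of $\Psi$, $N$, $\Lambda$, and $\Omega$. Let $\Ko\geq0$ be $K$ acting on the remaining $N-k$ particles. Equations containing it hold weakly in the region where those particles are outside $B$.

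\begin{lemma}
\label{ana}
(i) Near a simple $X$ with $x_1\neq y_1$, the function $u$ is uniformly analytic.

(ii) Near a simple $X$ with $x_1=y_1$,
\begin{equation}
u=P(r,\mathbf s,Y)/r+U(\mathbf r,\mathbf s,Y),
\label{split}
\end{equation}
with $P$ and $U$ uniformly analytic, $P$ even in $r$, and $U=0$ at $\mathbf r=0$. Moreover,
\begin{equation}
2(\partial_r^2+\nabla_{\mathbf s}^2)P=(-\nabla_Y^2-\Omega L_z^{\mathbf s,Y}-k+\Ko)P.
\label{pde}
\end{equation}

(iii) Suppose that, along a sequence of states, a derivative $\partial^\alpha P$ at a fixed point tends to zero for every $B$ containing that configuration. Then so does $\Ko\partial^\alpha P$.
\end{lemma}

A decomposition similar to Eq.~(\ref{split}) is known for Coulomb systems at fixed $N$ \cite{fou09}.

\emph{Proof.} Let $P/r$ be the average of $u$ over the direction of $\mathbf r$, and $U$ the remainder. This splitting commutes with the local equation. By Eq.~(\ref{local}), the form of $P$ is a free kinetic form on $r>0$ with no boundary term. Its even extension therefore solves Eq.~(\ref{pde}) across $r=0$.

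For $U$, the angular derivatives in Eq.~(\ref{local}) control $\int\|U\|^2/r^2$. So $U$ is locally in $H^1$ and solves the equation without contact interaction.

In every case we have a function $v$ of at most $3k$ variables $\tau$ that satisfies
\[
(\mathcal D+\Ko)v=0.
\]
The operator $\mathcal D$ is elliptic in $\tau$. Its coefficients are constant, apart from first-order ones that are linear in $\tau$.

Choose a smaller concentric ball $B'$ that still contains the configuration. We use a cutoff $\chi(\tau)$ and a cutoff $F=f(\min_j|w_j|)$, where $w_j$ are the remaining positions and $f$ rises from 0 to 1 between the radii of $B'$ and $B$. The essential fact is that $|\nabla F|\leq\sup|f'|$ for every $N$.

Test the equation with $\chi^2F^2v$, apply Eq.~(\ref{ims}), and drop $\Ko[\chi Fv]\geq0$. For cutoffs of width $\delta\leq1$ we obtain
\[
\|\chi F\nabla_\tau v\|\leq C\delta^{-1}\|v\|_{{\rm supp}\,\chi F}.
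\]
Difference quotients in $\tau$ commute with $\Ko$. A derivative of order $j$ therefore solves the same equation, with a source made of $O(j)$ derivatives of order $j$. Each further derivative costs a factor $C(\delta^{-1}+j)$.

With $j$ nested cutoffs of width $\delta\sim1/j$, as in Ref.~\cite{mn}, derivatives of order $j$ have $L^2$ norm at most $C(Cj)^j$. Sobolev embedding in $\tau$ gives uniform analyticity. Since $U$ is continuous and has zero angular average, it vanishes at $\mathbf r=0$. Keeping the dropped term shows that $Fv$ is smooth with values in the form domain of $\Ko$.

For (iii), let $v=\partial^\alpha P$ at the given point and $v'=\Ko v$. By Eq.~(\ref{pde}), both $v'$ and $\Ko v'$ are combinations of derivatives of $P$, and so are bounded. Take two cutoffs $F,\tilde F$ as above, with $\tilde F=1$ near the support of $F$. Then
\[
\Ko[\tilde Fv]={\rm Re}\av{\tilde F^2v,v'}+\|v\nabla\tilde F\|^2\to0,
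\]
and the same identity bounds $\Ko[F^2v']$. The Cauchy-Schwarz inequality for the nonnegative form $\Ko$ gives $\|Fv'\|^2=\Ko(F^2v',\tilde Fv)\to0$. \eop

\subsection{Harmonic polynomials on a cone}

When $x_1=0$, the pair variables lie on the cone $r=|\mathbf s|$. Whether a harmonic polynomial can vanish on a cone is a question about zeros of Gegenbauer polynomials \cite{arm,man}. For this cone a parity argument decides it.

\begin{lemma}
\label{cone}
A homogeneous harmonic polynomial in $(r,\mathbf s)\in\mathbb R\times\mathbb R^3$ that is even in $r$ and vanishes for $r=|\mathbf s|$ is zero.
\end{lemma}

\emph{Proof.} Decompose it under rotations of $\mathbf s$. Each component has the form
\[
\mathcal Y_l(\mathbf s)\,(r^2+s^2)^m\,{}_2F_1\Big(-m,b;\tfrac12;\frac{r^2}{r^2+s^2}\Big),
\]
where $\mathcal Y_l$ is a solid harmonic of degree $l$ and $b=m+l+1$. On the cone the last factor equals
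\[
f(b)=\sum_{j=0}^m(-1)^j\binom mj\frac{(b)_j}{(2j-1)!!},
\]
with $(b)_j=b(b+1)\cdots(b+j-1)$. The denominators are odd, so we may reduce modulo 2. Since $(b)_j$ is even for $j\geq2$, we have $f(b)\equiv1+mb$. This is nonzero unless $m$ and $b$ are both odd.

In that case $f(m)=\cos(m\pi/2)=0$, and the divided difference $f(b)/(b-m)$ is congruent to $f'(1)$. The derivative of $(b)_j$ at $b=1$ is $1,3,11$ for $j=1,2,3$, and is even for $j\geq4$. Hence
\[
\frac{f(b)}{b-m}\equiv m+\binom{m+1}3\equiv1\pmod2.
\]
So $f(b)\neq0$ in all cases. \eop

\section{Results}
\label{res}

\begin{theorem}
\label{thm}
There are universal constants $c_0,C_0>0$ and $R_0\geq5$ with the following property. Let $\Psi$ be an equilibrium state, and $x\in\Lambda$ a point where $\kappa^2=\mu+\Omega^2\rho^2/4>0$. Suppose that $|\Omega|\leq\kappa^2/R_0$ and $\kappa\cL\geq2R_0$. Then the ball of radius $1/\kappa$ about $x$ holds at most $C_0$ particles on average. If $x$ is also at least $R_0/\kappa$ from the walls, then
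\begin{equation}
n_\sigma(x)\geq c_0\kappa^3,\qquad\sigma=\up,\dn.
\end{equation}
\end{theorem}

\begin{corollary}
\label{cor}
Let $\mu>0$, $|\Omega|\cR\leq\sqrt\mu$, and $\sqrt\mu\min(\cR,\cL)\geq4R_0$. Then equilibrium states exist. Each obeys Eq.~(\ref{main}), with a universal $c_*>0$, at all points at least $R_0/\sqrt\mu$ from the walls.
\end{corollary}

\begin{theorem}
\label{fin}
For any $\cR$, $\cL$, $N_\up,N_\dn\geq1$, and integer $m$, every lowest state of $H$ with $L_z=m$ has $n_\sigma(x)>0$ at every interior point.
\end{theorem}

\subsection{Density profile}

The upper bound in Theorem~\ref{thm} is Lemma~\ref{num}. Suppose that the lower bound fails for every choice of constants. After centering, and exchanging spins if necessary, there is a sequence of equilibrium states with
\[
\Omega\to0,\qquad n_\up(0)\to0,
\]
whose containers include balls $B_R$ with $R\to\infty$. Limits below are taken along this sequence.

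\subsubsection{An empty point removes the contact}

We use Vitali's theorem in the following form. Uniformly analytic functions that tend to zero on a real open set do so, with all derivatives, locally uniformly on their connected domain. For vector values, apply the scalar theorem to inner products with arbitrary unit vectors.

Fix $B$ and $k_\up,k_\dn$. The integral of $\|u\|^2$ over configurations with $x_1=0$ is at most $k_\up!\,k_\dn!\,n_\up(0)$. By Lemma~\ref{ana}(i), $u\to0$ at every such configuration of distinct points.

Take $y_1=t\omega$ with $|\omega|=1$, and let $Y$ consist of distinct nonzero points. For small $t\neq0$, Eq.~(\ref{split}) gives
\[
P(t,t\omega,Y)+|t|\,U(-t\omega,t\omega,Y)\to0.
\]
Each of the analytic functions $P\pm tU$ thus tends to zero on an interval, and hence near $t=0$. Adding them gives $P(t,t\omega,Y)\to0$. If $P_j$ is the Taylor term of degree $j$ in $(r,\mathbf s)$, it follows that
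\begin{equation}
P_j(1,\omega;Y)\to0.
\label{oncone}
\end{equation}

We show by induction that $P_j\to0$ for all $B$ and $Y$. The part of Eq.~(\ref{pde}) of degree $j-2$ expresses $(\partial_r^2+\nabla_{\mathbf s}^2)P_j$ in terms of $P_{j-2}$. This tends to zero, by Vitali's theorem for the $Y$ derivatives and by Lemma~\ref{ana}(iii) for $\Ko$. For $j<2$ it vanishes identically.

By Lemma~\ref{cone}, a homogeneous polynomial even in $r$ is determined by its Laplacian and its values on the cone. At fixed degree the space is finite dimensional, so Eq.~(\ref{oncone}) gives $P_j\to0$.

Uniform analyticity now gives $P\to0$ near $r=0$, $\mathbf s=0$. The simple collisions in $B^k$ form a connected set, since the excluded coincidences have codimension three. Therefore
\begin{equation}
P(0,\mathbf s,Y)\to0
\label{zero}
\end{equation}
locally uniformly on all simple collisions, for every $B$ and $k_\up,k_\dn$.

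\subsubsection{The limit is the Fermi sea}

Let $f$ be smooth, normalized, and supported in $B=B_R$. Put $a=a_\up(f)$ and $h=-\nabla^2-\Omega l_z-1$. A particle created in $f$ adds $f(x)\psi_\dn(x)\Phi$ to the regular part at a collision. Equation~(\ref{form}) therefore gives
\begin{gather*}
K(\Xi,a^\dagger\Phi)-K(a\Xi,\Phi)=\av{\Xi,a^\dagger(hf)\Phi}-I(\Xi,\Phi),\\
I(\Xi,\Phi)=\int f(x)\av{d(x)\Xi,\psi_\dn(x)\Phi}\,dx.
\end{gather*}
In particular,
\begin{align}
K[a^\dagger\Phi]&=K(aa^\dagger\Phi,\Phi)+\av{a\,a^\dagger(hf)}_\Phi-I(a^\dagger\Phi,\Phi),\nonumber\\
K[a\Phi]&=K(\Phi,a^\dagger a\Phi)-\av{a^\dagger(hf)\,a}_\Phi+I(\Phi,a\Phi).
\label{addrem}
\end{align}
Adding the real parts yields
\begin{multline}
K[a^\dagger\Phi]+K[a\Phi]\leq K[\Phi]+2\|hf\|\|\Phi\|^2\\
+|I(a^\dagger\Phi,\Phi)|+|I(\Phi,a\Phi)|.
\label{sum}
\end{multline}
The operators $a,a^\dagger$ commute with $d(x)$ and anticommute with $\psi_\dn(x)$. By Eqs.~(\ref{stab}) and (\ref{sum}), they are continuous in the form norm at fixed $N$. These relations thus hold on the whole form domain.

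We apply them to $\Phi=G\Psi$, with $G=g(k^{-1}\sum\chi)$ and the sum over all particles. Here $g=1$ on $[0,1]$ and $g=0$ on $[2,\infty)$. The function $\chi$ equals 1 on $B_{2R}$, is supported in $B_{3R}$, and obeys $|\nabla\chi|^2\leq C\chi$. Both take values in $[0,1]$. Equation~(\ref{gs}) and Lemma~\ref{num} give
\begin{equation}
K[\Phi]\leq C/k,\qquad\|\Phi-\Psi\|^2\leq C/k.
\label{approx}
\end{equation}

Fix $k$. Regard $\Phi$ as a function of the positions of the at most $2k$ particles in $B$, with values in the Fock space outside $B$. Equation~(\ref{basic}), with one sphere and $\ell=R$, bounds the inside energy along the sequence. The multiplier $F_t$ acts only on particles outside $B$. This has two consequences.

First, Eq.~(\ref{frac}) bounds $\Phi$ in $H^{2/5}$, and hence in $L^p$ for some $p>2$. The operators $a,a^\dagger$ are bounded on this $L^p$ space.

Second, Eq.~(\ref{stab}) bounds $d(x)\Phi$ in $L^2$, with $x\in B$ counted among the variables. By Eq.~(\ref{zero}) it tends to zero almost everywhere. The measure is finite, so it tends to zero in the dual space $L^{p'}$.

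By H\"older's inequality, $I\to0$ whenever its arguments are obtained from $\Phi$ by fixed products of $a$ and $a^\dagger$. Using Eq.~(\ref{sum}) twice, we find that $K[aa^\dagger\Phi]$ and $K[a^\dagger a\Phi]$ are at most $C+o(1)$, with $C$ independent of $k$. By Cauchy-Schwarz and Eq.~(\ref{approx}), the first terms on the right of Eq.~(\ref{addrem}) are $O(k^{-1/2})$ in the limit. The left sides are nonnegative.

Pass to a subsequence along which all correlation functions of smeared fields converge. Let $0\leq\gamma\leq1$ be the limiting spin-up density matrix, and $h_0=-\nabla^2-1$. Letting $k\to\infty$ gives
\begin{equation}
{\rm Re}\av{f,\gamma h_0f}\leq0\leq{\rm Re}\av{f,(1-\gamma)h_0f}.
\end{equation}
By density this holds for all $f\in H^2(\mathbb R^3)$.

Suppose $f$ has momenta only in $|p|>1$, and put $f_t=e^{-th_0}f$. Then $\av{f_t,\gamma f_t}$ is nonnegative, nondecreasing, and tends to zero as $t\to\infty$. Hence $\gamma f=0$. For momenta in $|p|<1$, the same argument with $e^{th_0}$ gives $(1-\gamma)f=0$.

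The argument applies equally to spin down. All modes with $|p|<1$ are filled and all others are empty, so the limit is the free Fermi sea.

\subsubsection{The Fermi sea is impossible}

Take $B=B_1$, and divide a fixed closed cube $Q_0\subset B$ into cubes of side $\delta$. Let $p_\delta$ be the probability that $B$ holds exactly one particle of each spin, both in the same small cube.

We apply Lemma~\ref{ana} with $k_\up=k_\dn=1$. Since $P$ is even and $U$ vanishes at $\mathbf r=0$, Eq.~(\ref{zero}) gives $\|u\|\leq o(1)/r+Cr$. Thus
\begin{equation}
\limsup p_\delta\leq C\delta^5.
\label{five}
\end{equation}

The $H^{2/5}$ bounds and Eq.~(\ref{approx}) make the reduced states on $B$ precompact in trace norm. So $p_\delta$ converges to its value in the Fermi sea. There the two species are independent and identically distributed, each with density $n_0=1/(6\pi^2)$ and pair density at most $n_0^2$.

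Let $w_Q$ be the probability in the Fermi sea that $B$ holds exactly one spin-up particle, and that it lies in $Q$. Then $\sum_Qw_Q\geq n_0|Q_0|(1-n_0|B|)>0$. By Cauchy-Schwarz,
\[
\lim p_\delta=\sum_Qw_Q^2\geq c\delta^3.
\]
For small $\delta$ this contradicts Eq.~(\ref{five}), and Theorem~\ref{thm} is proved. \eop

In Corollary~\ref{cor} we have $\mu\leq\kappa^2\leq5\mu/4$ and $|\Omega|\leq\mu/R_0$ throughout $\Lambda$. Covering $\Lambda$ by balls gives $N\leq C\mu^{3/2}V$, and Eq.~(\ref{main}) follows.

For existence, minimize with the restriction $N\leq N_{\max}$. A minimizer exists because Eq.~(\ref{frac}) gives compactness. The proof of Lemma~\ref{num} never adds particles, so this minimizer also has $N\leq C\mu^{3/2}V$. The minimum is therefore independent of $N_{\max}$ when $N_{\max}$ is large. \eop

\subsubsection{Fixed particle number and angular momentum}

To prove Theorem~\ref{fin}, suppose that a lowest state $\Psi$ with $L_z=m$ has $n_\up(x)=0$. Apply Lemma~\ref{ana} and the first step above to this single eigenfunction, with $k=N$ and $\Lambda$ in place of $B$. There are no remaining particles, and the eigenvalue replaces $k$ in Eq.~(\ref{pde}), with $\Omega=\Ko=0$. We conclude that $\xi[\Psi]=0$.

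Extend $\Psi$ by zero beyond the walls. For every smooth compactly supported $\phi$, Eq.~(\ref{form}) gives
\[
|\av{\Psi,\nabla^2\phi}|=|q(\Psi,\phi)|\leq C\|\phi\|_{H^1}.
\]
So $\Psi\in H^1_0$, and its energy is at least the lowest free energy with $L_z=m$.

That free energy is attained by a product $\phi_0$ of two Slater determinants of cylinder orbitals. Then $\phi_0$ also minimizes $q$ in the sector, so it is an eigenfunction of $H$. By Eq.~(\ref{form}) it must vanish at collisions, which means $\int n_\up n_\dn=0$ for $\phi_0$. This is impossible, because both of its densities are real analytic and nonzero. \eop

\subsection{Onset of rotation}

Corollary~\ref{cor} does cover rotating states. Under its hypotheses, no equilibrium state has $L_z=0$ if
\begin{equation}
\Omega\geq C\ln(\sqrt\mu\,\cR)/\cR^2.
\label{onset}
\end{equation}
This is the order of the usual estimate for the first vortex, and for large $\cR$ it is far below the allowed value $\sqrt\mu/\cR$.

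To prove it, set $\mu=1$ and suppose that $L_z\Psi=0$. We may take $\Psi$ real. Cut out a region $D_t$ formed by balls of radii $t_i\in[1,2]$, with centers along the axis at spacing between $1/2$ and 1. Multiply $F_t\Psi$ by Feynman's phase \cite{fey}, $\prod e^{i\varphi_j}$, taken over the particles outside $D_t$. The cross term in the kinetic energy vanishes because $F_t\Psi$ is real.

Averaging over $t$ and using $K\geq0$ gives
\[
0\leq C\sum_i\av{m_i^2}+\int_{\rho>1/2}\frac n{\rho^2}-\Omega\int_{\rho>2}n.
\]
By Lemma~\ref{num}, the first two terms total at most $C\cL\ln\cR$. By Theorem~\ref{thm}, the last integral is at least $c\cR^2\cL$. This contradicts Eq.~(\ref{onset}) when its constant is large.

\section{Discussion and conclusions}
\label{con}

The nonzero core density seen in Ref.~\cite{mad16} is an exact property of the unitary gas. Theorem~\ref{fin} proves it for the lowest state with one unit of angular momentum per pair, at every particle number. Theorem~\ref{thm} shows that in rotating equilibrium the filling survives the thermodynamic limit. The bound is pointwise, so it needs no assumption about where the vortex lines are or whether they are straight.

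The proof gives a precise form to the pair-size explanation of Ref.~\cite{mad16}. The $s$-wave part of a pair depends only on its center and its separation. Fixing one atom at a point restricts these variables to a cone, and by Lemma~\ref{cone} the values on that cone determine the contact amplitude. One point therefore cannot be emptied without removing the interaction from the surrounding gas. It follows that a theory whose density vanishes with the pair field cannot describe the core at unitarity.

The results have three limitations. The constant $c_*$ comes from a compactness argument, so it does not decide between the depletions of Refs.~\cite{bul,sen} and \cite{mad16}. We do not prove superfluidity, or that the state just above the onset of rotation is a single centered line. Finally, the uniform bound applies to a state of prescribed $L_z$ only when it is an equilibrium state for some admissible $\mu$ and $\Omega$. For other lowest states we obtain strict positivity alone.

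Natural next steps are an explicit value of $c_*$ and its dependence on the scattering length. The latter would be needed for vortices in dilute neutron matter.

\begin{thebibliography}{99}
\bibitem{zwi} M. W. Zwierlein \emph{et al.}, Nature \textbf{435}, 1047 (2005).
\bibitem{bul} A. Bulgac and Y. Yu, Phys. Rev. Lett. \textbf{91}, 190404 (2003).
\bibitem{sen} R. Sensarma, M. Randeria, and T.-L. Ho, Phys. Rev. Lett. \textbf{96}, 090403 (2006).
\bibitem{sim} S. Simonucci, P. Pieri, and G. C. Strinati, Phys. Rev. B \textbf{87}, 214507 (2013).
\bibitem{mad16} L. Madeira, S. A. Vitiello, S. Gandolfi, and K. E. Schmidt, Phys. Rev. A \textbf{93}, 043604 (2016); arXiv:1510.07952.
\bibitem{mad19} L. Madeira, S. Gandolfi, K. E. Schmidt, and V. S. Bagnato, Phys. Rev. C \textbf{100}, 014001 (2019).
\bibitem{goto} Y. Goto, \emph{Stability and thermodynamic limit of $N+M$ fermion systems with point interactions}, arXiv:2612.22150.
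\bibitem{fou08} S. Fournais, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, and T. \O{}stergaard S\o{}rensen, arXiv:math-ph/0608022.
\bibitem{tan} S. Tan, Ann. Phys. (N.Y.) \textbf{323}, 2952 (2008).
\bibitem{cfks} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, \emph{Schr\"odinger Operators} (Springer, Berlin, 1987).
\bibitem{lieb} E. H. Lieb, Phys. Rev. Lett. \textbf{62}, 1201 (1989).
\bibitem{dl} F. J. Dyson and A. Lenard, J. Math. Phys. \textbf{8}, 423 (1967).
\bibitem{fou09} S. Fournais, M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, and T. \O{}stergaard S\o{}rensen, Commun. Math. Phys. \textbf{289}, 291 (2009).
\bibitem{mn} C. B. Morrey and L. Nirenberg, Commun. Pure Appl. Math. \textbf{10}, 271 (1957).
\bibitem{arm} D. H. Armitage, Proc. R. Irish Acad. \textbf{92A}, 107 (1992).
\bibitem{man} D. Mangoubi and A. Weller Weiser, Israel J. Math. \textbf{230}, 563 (2019).
\bibitem{fey} R. P. Feynman, Prog. Low Temp. Phys. \textbf{1}, 17 (1955).
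\end{thebibliography}

\end{document}
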